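\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\I}{i}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of Teichm\"uller horocycles in $\PMF$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Su asked whether Teichm\"uller horocycles converge in the Thurston boundary. We show that every decomposable measured foliation on a closed surface of genus at least $2$ directs a horocycle with no limit. All horocycles directed by the measures on a given lamination converge if and only if the lamination is uniquely ergodic. They all converge along a set of times of density one if and only if it is connected.
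\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq 2$. Thurston's compactification of the Teichm\"uller space $T(S)$ is built from hyperbolic lengths, and its boundary is the sphere $\PMF$ of projective measured foliations. Many natural paths in $T(S)$ come from flat geometry instead, and their behaviour at this boundary is hard to predict. Teichm\"uller rays with uniquely ergodic filling foliation converge \cite{Ma1}, but there are rays that do not \cite{Le1,LLR,CMW}.

A \emph{horocycle} is the path $X_t$ in $T(S)$ obtained by shearing a quadratic differential $q$ horizontally. The horizontal foliation $F$ of $q$ does not change, and we say that the horocycle is \emph{directed} by $F$, or by any positive multiple of $F$. Does $X_t$ converge in $\PMF$ as $t\to+\infty$? Earthquake paths, the hyperbolic counterparts of horocycles, always do. Jiang and Su \cite{JS} proved that every accumulation point of $X_t$ has intersection number zero with $F$, so that $X_t\to[F]$ when $F$ is filling and uniquely ergodic. They left the general case as an open question \cite[\S1]{JS}.

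The same question has been studied in the Gardiner--Masur boundary \cite{JS,Al}, where Fortier Bourque \cite{FB} found a horocycle with no limit. In the Thurston boundary, Lenzhen \cite{Le2} showed that the limit of an orbit of a multitwist in a Teichm\"uller disk records the ratios of the hyperbolic lengths of the twisting curves. She also showed that, up to the mapping class group, only finitely many disks have a circle as limit set.

We identify measured foliations with measured geodesic laminations and write $\supp F$ for the underlying lamination. Our first result locates the accumulation points.

\begin{proposition}\label{support}
Every accumulation point in $\PMF$ of a horocycle directed by $F$ is a transverse measure on $\supp F$.
\end{proposition}

Call a lamination \emph{uniquely ergodic} if it has exactly one transverse measure up to scale; we do not require it to fill. Call $F$ \emph{decomposable} if it is the sum of two non-proportional transverse measures on $\supp F$. The main theorem answers the question of Jiang and Su.

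\begin{theorem}\label{main}
Every decomposable measured foliation directs a horocycle that does not converge in $\PMF$. Consequently, if $\lambda$ is the support of a measured lamination, then all horocycles directed by measures with support $\lambda$ converge if and only if $\lambda$ is uniquely ergodic.
\end{theorem}

A decomposable foliation may also direct convergent horocycles; see Section~\ref{s:examples}. Moreover, the failure of convergence may be due to very few times. We determine exactly when this is always so.

\begin{theorem}\label{density}
If $\supp F$ is connected, then every horocycle directed by $F$ converges to $[F]$ along a set of times of density one. If $\supp F$ is not connected, then $F$ directs a horocycle that converges along no set of times of density one.
\end{theorem}

The first statement assumes no ergodicity. It is a special case of an asymptotic formula for hyperbolic lengths along an arbitrary horocycle, Theorem~\ref{formula}. We do not decide whether an exceptional set of times is needed when $F$ is an ergodic measure on a lamination that is not uniquely ergodic.

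\section{Preliminaries}

Here we fix notation and collect the results that we quote. General references are \cite{FLP,St,Bo}.

\subsection{Flat surfaces and horocycles}
Quadratic differentials are holomorphic and have area one. We write $|W|$ for the area of a set $W$, and $\sys(q)$ for the length of the shortest saddle connection. Cylinders are open and maximal. In natural coordinates $x+iy$, the horizontal foliation $F$ of $q$ has measure $|dy|$ and the vertical foliation $V$ has measure $|dx|$. Set
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
d_s=\begin{pmatrix}e^{-s}&0\\0&e^{s}\end{pmatrix},\qquad\text{so that}\quad d_su_t=u_{te^{-2s}}d_s .
\]
Let $q_t=u_tq$, with underlying Riemann surface $X_t$ and vertical foliation $V_t$. We identify the surfaces of an $SL(2,\RR)$--orbit by the affine maps. Thus a saddle connection or cylinder with holonomy $(x,y)$ on $q$ has holonomy $(x+ty,y)$ on $q_t$.

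Let $\Gamma$ be the union of the zeros and the horizontal saddle connections of $q$. The components of $S\setminus\Gamma$ are the \emph{domains}. Each is a horizontal cylinder or a minimal domain, and they correspond to the components of $\supp F$. A minimal domain splits into finitely many ergodic components for the area. These components, together with the horizontal cylinders, are the \emph{blocks}. If $W$ is a union of blocks, $F_W$ denotes the measured foliation $1_W|dy|$; we have $|W|=\I(F_W,V)$. The decomposition $F=\sum_E F_E$ over the blocks depends only on $F$, and $F$ is decomposable exactly when it has at least two terms.

We use two elementary facts. A ball of radius $r$ has area $O(r^2)$, with a constant depending only on $g$. An immersed Euclidean disk of radius $r$ without zeros is either embedded or contains a regular closed geodesic of length less than $2r$.

\subsection{Lengths and the Thurston boundary}
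A \emph{curve} is an essential simple closed curve. We write $\ell_t$ for hyperbolic length on $X_t$ and $|\cdot|_t$ for flat length on $q_t$. The flat geodesic of a curve $\alpha$ realizes all the numbers $\I(\alpha,F_E)$, and $|\alpha|_t/t\to\I(\alpha,F)$.

Hyperbolic length is at most $C_0\Ext^{1/2}$, where $C_0^2=4\pi(g-1)$. The extremal lengths of $F$, $V_t$ and $V$ on $X_t$ are $1$, $1$ and $1+t^2$. Hence
\begin{equation}\label{upper}
\ell_t(F)\leq C_0,\qquad \ell_t(V_t)\leq C_0,\qquad \ell_t(V)\leq C_0\sqrt{1+t^2}.
\end{equation}
If $\sys(q_t)\geq\eps$, then by compactness
\begin{equation}\label{thick}
\ell_t(\alpha)\asymp|\alpha|_t\asymp\Ext_{X_t}(\alpha)^{1/2}
\end{equation}
for all curves, with constants depending only on $g$ and $\eps$. The comparison between the outer terms extends to measured foliations by continuity.

The Liouville current $L_X$ of $X$ has the property that $\I(L_X,\cdot)$ is hyperbolic length on $X$. A sequence $X_n$ converges to $[\xi]\in\PMF$ if and only if $L_{X_n}/s_n\to\xi$ as geodesic currents for some $s_n\to\infty$ \cite{Bo}.

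Two measured foliations \emph{fill} if no nonzero measured foliation has intersection number zero with both. Such a pair is, after scaling, the pair of horizontal and vertical foliations of a quadratic differential \cite{GM}.

\begin{theorem}[Masur \cite{Ma1}]\label{masur}
If the vertical foliation of $q$ is a weighted multicurve $\sum h_i\beta_i$ with all $h_i>0$, then the surfaces underlying $d_{-s}q$ converge to $[\sum\beta_i]$ as $s\to+\infty$.
\end{theorem}

\begin{lemma}[Walsh {\cite[Lemma 4.7]{Wa}}]\label{walsh}
For every block $E$ and every $\eta>0$ there is a curve $\alpha$ with $\I(\alpha,F_E)>(1-\eta)\I(\alpha,F)>0$, provided $\eta<1$.
\end{lemma}

\subsection{Nondivergence and cylinders}
Densities of sets of times are computed on the intervals $[0,T]$. We use the standard fact that countably many limits, each valid along a set of density one, are valid along a common set of density one.

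\begin{theorem}[Minsky--Weiss {\cite[Theorem 6.3]{MW}}]\label{mw}
There are $C,\theta,\rho_0>0$ depending only on $g$ with the following property. If $0<\eps<\rho\leq\rho_0$ and every saddle connection has length at least $\rho$ at some time in $[0,T]$, then the set of $t\in[0,T]$ with $\sys(q_t)<\eps$ has measure at most $C(\eps/\rho)^\theta T$.
\end{theorem}

In particular, for every $q$ the upper density of $\{t:\sys(q_t)<\eps\}$ tends to $0$ with $\eps$. Call $q$ \emph{stretched} if all its horizontal saddle connections have length at least $1$. Every non-horizontal saddle connection eventually becomes long. So there is $\eps_0=\eps_0(g)$ such that, for every stretched $q$, the set $\{t:\sys(q_t)\geq\eps_0\}$ has lower density at least $1/2$.

The next statement is \cite[Theorem 1.4]{Vo}, applied to the orientation double cover.

\begin{theorem}[Vorobets]\label{vorobets}
There is $N=N(g)$, and for every $\eta\in(0,1)$ there is $L=L(g,\eta)\geq1$, such that every $q$ has at most $N$ cylinders, each of circumference at most $L$, whose union has area at least $1-\eta$.
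\end{theorem}

We take $N$ so large that it also bounds the number of blocks and the number of pairwise non-crossing saddle connections.

\section{Accumulation points of a horocycle}

This section contains the facts that hold for every horocycle. We begin with the proposition from the introduction.

\begin{proof}[Proof of Proposition \ref{support}]
Let $L_n$ be the Liouville current of $X_{t_n}$, and suppose $L_n/s_n\to\xi$ with $s_n\to\infty$. By \eqref{upper}, $\I(\xi,F)=0$. Assume that $\xi$ has a leaf outside $\supp F$. Let $\gamma$ be a flat geodesic in the universal cover with the same endpoints as a lift of this leaf. It crosses no regular horizontal leaf, so it is horizontal.

Every half-leaf of a measured lamination is dense in its component. Hence no ray of $\gamma$ is asymptotic to a leaf of $\supp F$. On the other hand, suppose a horizontal ray has angle $\pi$ on one fixed side at all the zeros it meets. Then it lies in a limit of regular leaves, and so is asymptotic to a leaf of $\supp F$. Therefore every ray of $\gamma$ contains a zero with angle greater than $\pi$ on the left, and one with angle greater than $\pi$ on the right.

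Fix a saddle connection $e\subset\gamma$. The endpoints of the geodesic rays that prolong $e$ in a given direction form an interval at infinity. Since one can branch off $\gamma$ to either side, the corresponding endpoint of $\gamma$ is interior to this interval. So there is an open set $U$ of geodesics, with $\xi(U)>0$, all of which have flat representatives containing $e$.

These geodesics cross every regular leaf of $V_t$ through $e$. The measure of those leaves is the length $|e|$, which does not depend on $t$. Translates of $e$ have disjoint interiors and $L_n$--almost every geodesic has a unique flat representative, so no crossing is counted twice. Thus
\[
|e|\,L_n(U)\leq\I(L_n,V_{t_n})\leq C_0 .
\]
This gives $\xi(U)\leq\liminf L_n(U)/s_n=0$, a contradiction.
\end{proof}

Convergence forces estimates whose constants depend only on the genus. All our divergent horocycles will violate one of them.

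\begin{lemma}\label{constraint}
There is $K=K(g)$ with the following property. Suppose that $q$ is stretched and that $X_t\to[\xi]$ along a set $D$ of density one. Then $\xi$ can be scaled so that, for every curve $\alpha$,
\begin{enumerate}
\item $K^{-1}\I(\alpha,F)\leq\I(\alpha,\xi)\leq K\I(\alpha,F)$;
\item $\limsup_{t\in D}\ell_t(\alpha)/t\leq K\I(\alpha,F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\I(\xi,F)=0$, we can scale $\xi$ so that $\I(\xi,V)=1$. Then $\ell_t(\alpha)/\ell_t(V)\to\I(\alpha,\xi)$ along $D$. There are arbitrarily large $t\in D$ with $\sys(q_t)\geq\eps_0$. At these times $\ell_t(\alpha)\asymp|\alpha|_t$ and $\ell_t(V)\asymp t$ by \eqref{thick}, which gives (1). After enlarging $K$, (2) follows from (1) and the last inequality of \eqref{upper}.
\end{proof}

Fix a curve $\alpha$ and a flat geodesic representative made of saddle connections. For a path $\sigma$, let $\#(\sigma)$ be the number of its transverse crossings with $\alpha$ at regular points, counted with multiplicity. A straight segment of length $R$ on $q$ has $O(1+R)$ crossings. Define
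\[
\varphi_\alpha=\sum_E\frac{\I(\alpha,F_E)}{|E|}\,1_E .
\]
By the ergodic theorem, for almost every $p$, the horizontal segment of length $R$ on either side of $p$ has $R\varphi_\alpha(p)+o(R)$ crossings.

A \emph{strip} is an embedded open Euclidean parallelogram with two horizontal sides. Its \emph{fibres} are the maximal segments parallel to the other two sides. A non-horizontal cylinder cut along a horizontal arc is a strip.

\begin{lemma}\label{strip}
Let $P_n$ be strips with area bounded below, whose fibres have slope $m_n\to0$ and horizontal extent $x_n\to\infty$ on $q$. Let $\nu_n$ be the mean of $\#(\sigma)$ over the fibres $\sigma$ of $P_n$. Then
\[
\frac{\nu_n}{x_n}-\frac1{|P_n|}\int_{P_n}\varphi_\alpha\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $\psi_{R,m}(p)$ be $1/R$ times the number of crossings of the segment with centre $p$, slope $m$ and horizontal extent $R\geq1$. These functions are uniformly bounded for $|m|\leq1$. We have $\psi_{R,0}\to\varphi_\alpha$ almost everywhere as $R\to\infty$, and $\psi_{R,m}\to\psi_{R,0}$ almost everywhere as $m\to0$ for fixed $R$. Both limits therefore hold in $L^1$. Integrating first along the fibres shows that the mean of $\psi_{R,m_n}$ on $P_n$ is $\nu_n/x_n+O(R/x_n)$. Let $n\to\infty$ and then $R\to\infty$.
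\end{proof}

The next statement is an analogue, for an arbitrary foliation, of the usual estimate for powers of a multitwist \cite{Iv}.

\begin{proposition}\label{twist}
If $t_n\to\infty$ and $\sys(q_{t_n})\geq\eps>0$, then for every curve $\alpha$,
\[
\frac{\ell_{t_n}(\alpha)}{t_n}-\sum_E\frac{\ell_{t_n}(F_E)}{|E|}\,\I(\alpha,F_E)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Let $\beta_n$ be curves with $|\beta_n|_{t_n}$ bounded. We first show that
\begin{equation}\label{ivanov}
\frac{\I(\alpha,\beta_n)}{t_n}-\sum_E\frac{\I(\beta_n,F_E)}{|E|}\,\I(\alpha,F_E)\longrightarrow0 .
\end{equation}
The sum equals $\int_{\beta_n}\varphi_\alpha|dy|$. The flat geodesic $\beta_n$ consists of boundedly many saddle connections. Its transverse crossings with $\alpha$ at regular points are essential, and the others occur at zeros or along common saddle connections. Hence $\I(\alpha,\beta_n)=\#(\beta_n)+O(1)$.

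Fix $r<\eps/10$. On $q_{t_n}$, the part of $\beta_n$ within distance $r$ of the zeros consists of boundedly many arcs, of total length $O(r)$. On $q$ it has length $O(rt_n)$, so it contributes $O(rt_n+1)$ crossings. Cut the rest of $\beta_n$ into $O(1/r)$ segments $\sigma$ of length at most $r/4$ on $q_{t_n}$. Sliding a non-horizontal $\sigma$ horizontally by $r/4$ sweeps out a strip $P_\sigma$ inside an embedded disk. For every bounded function $f$ that is constant on horizontal leaves,
\begin{equation}\label{slide}
\int_\sigma f\,|dy|=\frac4r\int_{P_\sigma}f .
\end{equation}
If $\sigma$ has vertical extent $y$, then $|P_\sigma|=ry/4$ and $\sigma$ has horizontal extent $t_ny+O(1)$ on $q$. The crossing numbers of the fibres of $P_\sigma$ differ by $O(1)$. Therefore
\[
\#(\sigma)=t_n\int_\sigma\varphi_\alpha|dy|+o(t_n).
\]
Indeed, this is Lemma~\ref{strip} along subsequences where $y$ is bounded below, and it is trivial along subsequences where $y\to0$. Summing over $\sigma$ and letting $r\to0$ proves \eqref{ivanov}.

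Every subsequence has a further subsequence for which there are mapping classes $\phi_n$ with $\phi_nX_{t_n}\to X_\infty$ in $T(S)$. By \eqref{upper} we may also assume $\phi_nF_E\to F_E^\infty$ for each $E$. These limits have pairwise intersection number zero. Apply \eqref{ivanov} to $\beta_n=\phi_n^{-1}\beta$, for each curve $\beta$. We obtain
\[
\frac{\phi_n\alpha}{t_n}\longrightarrow\sum_E\frac{\I(\alpha,F_E)}{|E|}\,F_E^\infty .
\]
The proposition follows by continuity of hyperbolic length.
\end{proof}

\section{Horocycles with no limit}

We now prove Theorem~\ref{main} and the second half of Theorem~\ref{density}. For multicurves we compare the barycentre in Theorem~\ref{masur} with the flat weights, a comparison also used in \cite[\S4]{Le2}.

\begin{proposition}\label{multicurve}
A weighted multicurve $F$ with at least two components directs a horocycle that converges along no set of density one.
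\end{proposition}

\begin{proof}
Write $F=F_1+\dots+F_k$. Choose a curve $\beta_1$ that crosses $F_2$ and not $F_1$. Complete it to a pants decomposition $\beta=\sum\beta_i$ all of whose curves cross $F$; this can be done by applying high powers of pseudo-Anosov maps on the components of $S\setminus\beta_1$. For every $h>0$, the foliations $F$ and $G=\beta+h\beta_1$ fill. Let $q^h$ be the corresponding differential, and let $A_j$ be the area of the cylinder of $F_j$. Then
\[
A_2/A_1=\I(F_2,G)/\I(F_1,G)\to\infty\qquad(h\to\infty).
\]
Put $q=d_{-s}q^h$, which is stretched for large $s$. By Theorem~\ref{masur}, as $s\to\infty$ the ratio $\ell_0(F_1)/\ell_0(F_2)$ tends to $\I(F_1,\beta)/\I(F_2,\beta)$. This is a positive number independent of $h$. So we can fix $h$, and then $s$, such that the weights $w_j=\ell_0(F_j)/A_j$ satisfy $w_1/w_2>K^2$.

Modulo Dehn twists about the components of $F$, the path $q_t$ is a linear flow on a compact torus of flat surfaces. Hence $\sys(q_t)$ is bounded below, and the return times to any neighbourhood of $q$ have positive lower density. Suppose $X_t\to[\xi]$ along a set $D$ of density one. There are $t_n\in D$ tending to infinity with $\ell_{t_n}(F_j)\to\ell_0(F_j)$ for all $j$. By Proposition~\ref{twist}, $[\xi]=[\sum w_jF_j]$. Apply Lemma~\ref{constraint}(1) to a curve that crosses only $F_1$ and to one that crosses only $F_2$. We get $w_1/w_2\leq K^2$, a contradiction.
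\end{proof}

When there is a minimal domain, the plan is to give one part of the foliation a very small area $A$. We then find cylinders of area comparable to $A$ that follow this part. When such a cylinder has circumference $A^{2/3}$, the curves that wind through it are about $A^{-1/3}$ times too long for Lemma~\ref{constraint}(2). We need three lemmas.

\begin{lemma}\label{small}
Let $F_W$ be the sum of some but not all of the $F_E$. There are stretched differentials, with horizontal foliation a multiple of $F$, for which $|W|$ is arbitrarily small.
\end{lemma}

\begin{proof}
By Lemma~\ref{walsh}, applied to a block outside $W$, there are curves $\gamma$ with $\I(\gamma,F_W)/\I(\gamma,F)$ arbitrarily small. Approximate $\gamma$ by a minimal filling $G$ whose support is not $\supp F$. The pair $F,G$ fills, and on the corresponding differential $|W|=\I(F_W,G)/\I(F,G)$. Now apply $d_{-s}$ with $s$ large.
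\end{proof}

The second lemma is a case of Minsky's estimates for annuli \cite{Mi}. We include the short proof.

\begin{lemma}\label{core}
There is $\kappa_1=\kappa_1(g)>0$ with the following property. If a cylinder $C$ has circumference $c<1$ and modulus $M\geq1+\log(1/c)$, then the hyperbolic length of its core $\beta$ lies between $\kappa_1/M$ and $\pi/M$.
\end{lemma}

\begin{proof}
Maskit's inequalities \cite{Mk} read $\ell/\pi\leq\Ext\leq\frac12\ell e^{\ell/2}$. Since $\Ext(\beta)\leq1/M$, it suffices to bound $\Ext(\beta)$ from below. Multiply the flat metric by $\rho=c/(c+\operatorname{dist}(\cdot,C))$. For $r\geq c$, the $r$--neighbourhood of $\partial C$ has area $O(r^2)$. So the $\rho$--area is at most $Mc^2+O(c^2(1+\log(1/c)))=O(Mc^2)$.

Let $\gamma$ be a loop homotopic to $\beta$, of flat length $b\geq c$. We claim that it comes within distance $b$ of $C$. Suppose a lift of $\gamma$ misses the closure of the corresponding lift of $C$. The boundary line on its side contains a zero with outer angle at least $2\pi$. Two rays perpendicular to the line leave this zero, and together they form a geodesic. Within one period the lift of $\gamma$ meets both rays, which proves the claim.

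Thus $\gamma$ stays within $2b$ of $C$, and its $\rho$--length is at least $cb/(c+2b)\geq c/3$. So $\Ext(\beta)$ is at least a constant times $1/M$.
\end{proof}

The third lemma turns winding in a flat cylinder into hyperbolic length; compare the twisting estimates of \cite{Ra}.

\begin{lemma}\label{winding}
There are $a_0\in(0,1/8)$ and $\kappa>0$, depending only on $g$, such that for every $0<a\leq a_0$ there is $\delta>0$ with the following property. Let $t_n\to\infty$. Let $C_n$ be cylinders of area at least $a$, with cores $\beta_n$, whose holonomies $(z_n,y_n)$ on $q_{t_n}$ satisfy
\[
a^{2/3}\leq|z_n|\leq2a^{2/3},\qquad 0<|y_n|\leq\delta,\qquad t_n|y_n|\to\infty .
\]
Then for every curve $\alpha$ and all large $n$,
\[
\ell_{t_n}(\alpha)\geq\kappa\,a^{2/3}\,\frac{\I(\alpha,\beta_n)}{|y_n|}.
\]
\end{lemma}

\begin{proof}
We work on $q_{t_n}$ and drop the index. If $\delta\leq a^{2/3}$, the modulus $M$ of $C$ is at least $a^{-1/3}/5$. So for small $a_0$, Lemma~\ref{core} applies and the hyperbolic $1$--neighbourhood of $\beta$ is embedded. Since $|C|\geq Mz^2$, we get
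\begin{equation}\label{corebound}
\ell_t(\beta)\geq\kappa_1z^2/|C| .
\end{equation}

For a hyperbolic geodesic crossing the axis of $\beta$ from left to right, let $\tau$ be the signed distance between the projections of its endpoints to the axis. Its part within distance $1$ of the axis has length at least $|\tau|-C_1$, where $C_1$ is universal. The leaves of $V_t$ crossing $\beta$ have measure $|z|$, and $\ell_t(V_t)\leq C_0$. So some regular vertical leaf crossing $\beta$ has a lift $v$ whose parameter satisfies
\[
|\tau_v|\leq C_1+2C_0a^{-2/3}.
\]

Consider one of the $\I(\alpha,\beta)$ arcs in which the flat geodesic $\alpha$ crosses $C$. Its slope is $O(1/t)=o(|y|)$, so its horizontal extent is $(1+o(1))|C|/|y|$. In the lift of $C$, the translates of $v$ along $\beta$ are vertical segments spaced $|z|$ apart. So the corresponding lift of $\alpha$ crosses at least $(1+o(1))|C|/|yz|-1$ of them transversally.

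Flat geodesics that cross transversally have linked endpoints. A geodesic with parameter $\tau$ is linked with at most $|\tau-\tau_v|/\ell_t(\beta)+1$ translates of $v$. By \eqref{corebound}, this lift of $\alpha$ therefore has
\[
|\tau|\geq(1+o(1))\,\kappa_1|z|/|y|-|\tau_v|-2\ell_t(\beta).
\]
If $\delta$ is small enough in terms of $a$, each crossing contributes at least $\kappa_1a^{2/3}/(2|y|)$ to $\ell_t(\alpha)$. The contributions come from disjoint arcs of the geodesic $\alpha$.
\end{proof}

\begin{proposition}\label{disconnected}
If $\supp F$ is not connected and $F$ is not a multicurve, then $F$ directs a horocycle that converges along no set of density one.
\end{proposition}

\begin{proof}
Let $Y$ be a minimal domain. By Lemma~\ref{small}, choose $q$ stretched with $A=|Y|$ so small that $a=A/(2N)$ satisfies
\begin{equation}\label{choice1}
a\leq a_0,\qquad \kappa a^{2/3}/(2NA)>K .
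\end{equation}
Let $\delta$ be given by Lemma~\ref{winding}, and let $L$ be given by Theorem~\ref{vorobets} with $\eta=A/2$. Fix $s\geq0$ such that $Le^{-s}\leq\delta$ and the horizontal saddle connections of $d_sq$ are shorter than $a/L$.

For every $t$, the surface $d_sq_t$ has a cylinder of circumference at most $L$ that meets $Y$ in area at least $a$. Its height is at least $a/L$, so no horizontal saddle connection crosses it. Hence it lies in $Y$, and it is not horizontal. On $q_t$ its holonomy $(z,y)$ satisfies $|z|\leq Le^s$ and $0<|y|\leq\delta$.

Consider all cylinders $C\subset Y$ of area at least $a$ whose holonomy $(x,y)$ on $q$ has $0<|y|\leq\delta$. Put
\[
J_C=\{t:|x+ty|\leq Le^s\},\qquad I_C=\{t:a^{2/3}\leq|x+ty|\leq2a^{2/3}\}.
\]
We have shown that the compact intervals $J_C$ cover $\RR$, and this cover is locally finite. Each $I_C$ occupies the same positive proportion of $J_C$. A minimal subcover of $[0,T]$ has multiplicity at most two. It follows that $\bigcup I_C$ has positive upper density.

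Suppose $X_t$ converges along a set $D$ of density one. Choose $t_n\in D\cap I_{C_n}$ with $t_n\to\infty$, and let $(x_n,y_n)$ be the holonomy on $q$ of the core $\beta_n$ of $C_n$. The $C_n$ leave every finite set, so $|x_n|\to\infty$ and $t_n|y_n|/|x_n|\to1$. After passing to a subsequence, one block $E\subset Y$ occupies at least the proportion $1/N$ of each $C_n$. By Lemma~\ref{walsh}, choose $\alpha$ with $\I(\alpha,F_E)\geq\I(\alpha,F)/2>0$. Lemma~\ref{strip} gives
\[
\liminf\frac{\I(\alpha,\beta_n)}{|x_n|}\geq\frac{\I(\alpha,F_E)}{N|E|}\geq\frac{\I(\alpha,F)}{2NA}.
\]
By Lemma~\ref{winding} and \eqref{choice1}, $\liminf\ell_{t_n}(\alpha)/t_n>K\I(\alpha,F)$. This contradicts Lemma~\ref{constraint}(2).
\end{proof}

In the remaining case the blocks are dense in the surface, and it takes more work to find cylinders that follow one of them.

\begin{proposition}\label{nonergodic}
If $F$ is decomposable and $\supp F$ is connected, then $F$ directs a horocycle that does not converge.
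\end{proposition}

\begin{proof}
There is a single domain. It is minimal and contains at least two blocks. Let $E$ be one of them. Choose $q$ stretched with $A=|E|$ so small that $a=A/(4N^2)$ satisfies
\begin{equation}\label{choice2}
a\leq a_0,\qquad \kappa a^{2/3}/(2A)>K .
\end{equation}

\begin{claim}\label{find}
There are $B\geq1$ and cylinders $C_n$ with $|C_n\cap E|\geq a$, whose holonomies $(x_n,y_n)$ on $q$ satisfy $x_n\to+\infty$, $y_n<0$ and $x_n|y_n|\leq B$.
\end{claim}

\begin{proof}
Let $L$ be given by Theorem~\ref{vorobets} with $\eta=A/(4N)$. Applying that theorem to $d_sq$, we find a cylinder $C$ with $|C\cap E|\geq A/(2N)$ whose holonomy on $q$ satisfies $|x|\leq Le^s$ and $0<|y|\leq Le^{-s}$. Its slope may have the wrong sign, so we apply the theorem once more.

Define $s'$ by $e^{s'}=1/|y|$. Then $s'\to\infty$ as $s\to\infty$. On $q'=d_{s'}q$, the circumference of $C$ lies between $1$ and $L^2+1$, and its height is at least $h=a/(L^2+1)$. Let $\Lambda=10L/h$. Contract $q'$ by the factor $\Lambda$ in the direction of slope $-1$, and expand it by $\Lambda$ in the perpendicular direction. On the resulting surface, Theorem~\ref{vorobets} gives a cylinder $C'$ of circumference at most $L$ with $|C'\cap C\cap E|\geq a$.

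On $q'$, the holonomy of $C'$ has length at most $L\Lambda$, and its component in the direction of slope $+1$ is at most $h/10$. Its length is at least $h$, because $C'$ either equals $C$ or crosses it. So its slope lies in $[-2,-1/2]$. Returning to $q$ and letting $s\to\infty$ proves the claim, with $B=L^2\Lambda^2$.
\end{proof}

\begin{claim}\label{follow}
The cores $\beta_n$ of these cylinders satisfy $\I(\alpha,\beta_n)/x_n\to\I(\alpha,F_E)/A$ for every curve $\alpha$.
\end{claim}

\begin{proof}
The ergodic theorem provides $\eta_n\to0$ and sets $G_n$ with $|G_n|\to1$ that have the following property. For $p\in G_n$ and $0\leq R\leq x_n$, the number of crossings of the horizontal segment of length $R$ on either side of $p$ is within $\eta_nx_n$ of $R\varphi_\alpha(p)$.

Divide $C_n$ into three subcylinders of equal height, and call the middle one $C_n'$. Since $E$ is a union of horizontal leaves, $|C'_n\cap E|\geq a/3$. So for large $n$ there is a point $p_n\in C_n'\cap E\cap G_n$. Develop the universal cover of $C_n$ in the plane with $p_n$ at abscissa $0$. Let $x_n\Phi_n(v)$ be the number of crossings of the central line between the abscissas $0$ and $vx_n$, counted negatively if $v<0$. The functions $\Phi_n$ are monotone and locally uniformly bounded, and $\Phi_n(1)=\I(\alpha,\beta_n)/x_n+o(1)$.

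A horizontal arc crossing $C_n$ has length $|C_n|/|y_n|\geq ax_n/B$. Put $b=a/(3B)$, and let $p\in C_n'\cap G_n$ have abscissa $v_px_n$. The horizontal segment of half-length $bx_n$ centred at $p$ stays in $C_n$. Its vertical distance to the central line is at most $1/x_n$. So corresponding subsegments of the two have the same number of crossings up to $O(1)$, and uniformly in $p$,
\[
\Phi_n(v)-\Phi_n(v_p)=\varphi_\alpha(p)(v-v_p)+o(1)\qquad\text{for }|v-v_p|\leq b .
\]
Since $|G_n|\to1$ and $|C_n'|\geq a/3$, the numbers $v_p$ become dense in $\RR$. Hence every subsequential limit of $\Phi_n$ is affine on each interval of length $b$, and therefore affine on $\RR$. Taking $p=p_n$ shows that its slope is $\I(\alpha,F_E)/A$.
\end{proof}

Now let $t_n=(x_n-a^{2/3})/|y_n|$. Then $t_n\to+\infty$, $y_n\to0$ and $t_n|y_n|/x_n\to1$, and $C_n$ has holonomy $(a^{2/3},y_n)$ on $q_{t_n}$. Choose $\alpha$ with $\I(\alpha,F_E)\geq\I(\alpha,F)/2>0$. By Lemma~\ref{winding}, Claim~\ref{follow} and \eqref{choice2},
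\[
\liminf\frac{\ell_{t_n}(\alpha)}{t_n}\geq\kappa a^{2/3}\,\frac{\I(\alpha,F_E)}{A}>K\I(\alpha,F).
\]
By Lemma~\ref{constraint}(2) with $D=[0,\infty)$, the horocycle does not converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions~\ref{multicurve}, \ref{disconnected} and \ref{nonergodic} cover all decomposable foliations. If $\lambda$ is not uniquely ergodic, it is the support of a decomposable measure. If it is uniquely ergodic, Proposition~\ref{support} leaves only one possible accumulation point.
\end{proof}

\section{Convergence along a set of density one}

We show that, at most times, the blocks of a given domain receive the same weight in Proposition~\ref{twist}.

We first need a nondivergence statement that ignores short horizontal saddle connections. Its proof adapts the method of isolated saddle connections of \cite{KMS,MW}. A saddle connection is \emph{in} a domain $Y$ if its interior lies in $Y$. It is then not horizontal.

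\begin{lemma}\label{relative}
For all $A,\eta>0$ there is $\eps>0$ with the following property. Suppose that $q$ has a domain $Y$ of area $A$ and that all its horizontal saddle connections have length at most $\eps$. Then the set of times at which some saddle connection in $Y$ has length at most $\eps$ has upper density at most $\eta$.
\end{lemma}

\begin{proof}
Choose $R>2$ with $6N^2/(R-2)\leq\eta$. Put $\eps_j=(R+2)^j\eps$, where $\eps$ is so small that $N\eps_N^2<A$. Say that a saddle connection $e$ in $Y$ is \emph{$j$--isolated} at time $t$ if $|e|_t\leq\eps_j$ and every saddle connection crossing $e$ is longer than $R\eps_j$ on $q_t$.

\emph{Step 1.} Suppose that some saddle connection in $Y$ has length at most $\eps$ at time $t$. We show that at this time there is a $j$--isolated one, for some $j<N$.

Let $k_j$ be the largest size of a family of pairwise non-crossing saddle connections in $Y$ of length at most $\eps_j$. Since $1\leq k_0\leq\dots\leq k_N\leq N$, we have $k_j=k_{j+1}$ for some $j<N$. Let $\mathcal S$ be a family realizing $k_j$, and let $\Gamma'$ be the graph $\Gamma\cup\mathcal S$. Suppose that $e\in\mathcal S$ is crossed at a point $p$ by a saddle connection of length at most $R\eps_j$. We claim that each side of $e$ is then occupied by a triangle with sides in $\Gamma'$.

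Work in the universal cover. Develop segments that leave $e$ on the chosen side into the plane, and measure heights from the line of $e$. Follow the crossing saddle connection from $p$ until it first meets $\Gamma'$, at $p'$. If $p'$ is not a zero, slide it along its edge, without decreasing its height, until the segment $[p,p']$ first meets a zero. We obtain a zero $z$, of positive height and within distance $(R+1)\eps_j$ of $p$, which is \emph{visible}: a segment meeting $\Gamma'$ only at its ends joins it to an interior point of $e$.

Among the visible zeros that develop into the closed triangle spanned by $e$ and $z$, take one, $z'$, of least positive height. As the foot of its segment slides along $e$, the segment meets no further zero, since such a zero would be visible and lower. Hence it meets no edge of $\Gamma'$ either. So $e$ and $z'$ span a triangle whose other sides are saddle connections of length at most $\eps_{j+1}$ crossing no edge of $\Gamma'$. Because $k_j=k_{j+1}$, they belong to $\Gamma'$. This proves the claim.

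If no member of $\mathcal S$ were $j$--isolated, these triangles would cover the connected set $Y$. There are at most $2N$ of them, so $A\leq N\eps_j^2$, a contradiction.

\emph{Step 2.} Fix $j$. For $e$ in $Y$ with holonomy $(x,y)$ on $q$, put $t_e=-x/y$ and $r_e=\eps_j/|y|$. It can be $j$--isolated only when $|t-t_e|\leq r_e$. Consider those $e$ that are $j$--isolated at some time in $[0,T]$.

If $r_e\geq T/R$, then $|y|\leq R\eps_j/T$ and $|x|\leq(R+1)\eps_j$. For large $T$ there is no such non-horizontal saddle connection. So the intervals $J_e$ with centre $t_e$ and radius $(R-2)r_e/2$ lie in $[-T,2T]$.

Suppose two such saddle connections $e$ and $e'$ cross. When $e$ is $j$--isolated, the horizontal component of $e'$ exceeds $(R-1)\eps_j$. Therefore $|t_e-t_{e'}|>(R-1)r_{e'}-r_e$. Adding the symmetric inequality shows that $J_e$ and $J_{e'}$ are disjoint. So no point lies in more than $N$ of the intervals $J_e$, and $\sum2r_e\leq6NT/(R-2)$. Summing over $j<N$ finishes the proof.
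\end{proof}

For a bounded function $f$, let $f_{t,k}(p)$ be the mean of $f$ on the vertical segment of $q_t$ with centre $p$ and half-length $2^{-k}$. Norms below are $L^2$ norms. The next lemma is related to Masur's criterion for unique ergodicity \cite{Ma2}, and to the use of Poincar\'e inequalities in \cite{Tr}.

\begin{lemma}\label{mixing}
Let $Y$ be a minimal domain. Let $f$ be bounded, of mean zero, zero outside $Y$, and constant on horizontal leaves. Then for every $k_0$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\|f_{t,k_0}\|^2\,dt=0 .
\]
\end{lemma}

\begin{proof}
Assume $|f|\leq1$. Let $\Psi_t^v$ be the vertical flow of $q_t$, on the orientation double cover if necessary. The function $f_{t,k-1}$ is the average of two translates of $f_{t,k}$ under this flow. So $\|f_{t,k}\|$ is nondecreasing in $k$. Put
\[
\Delta_k(t)=\sup_{|v|\leq2^{-k}}\|f_{t,k}\circ\Psi_t^v-f_{t,k}\|^2 .
\]
If $\mu_t$ is the spectral measure of $f$ for $\Psi_t$, then
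\[
\Delta_k(t)\leq\int\min\{(2^{-k}\omega)^2,\;4(2^{-k}\omega)^{-2}\}\,d\mu_t(\omega).
\]
Hence $\sum_k\Delta_k(t)$ is bounded independently of $t$.

Fix $\eta>0$, let $\eps$ be given by Lemma~\ref{relative} for $A=|Y|$, and fix $r<\eps/10$. Define $s_k$ by $e^{s_k}2^{-k}=r/2$. For all $k$ beyond some $k_1\geq k_0$, the graph $\Gamma$ has total length at most $r$ on $d_{s_k}q$. For such $k$, call $t$ \emph{$k$--good} if all saddle connections in $Y$ are longer than $\eps$ on $d_{s_k}q_t$. By Lemma~\ref{relative}, applied to $d_{s_k}q$, the other times have upper density at most $\eta$. We claim that for $k$--good $t$,
\begin{equation}\label{poincare}
\|f_{t,k}\|^2\leq C(r)\Delta_k(t)+O(r^2),
\end{equation}
where $C(r)$ depends only on $r$ and the implied constant only on $g$.

Work on $d_{s_k}q_t$. Let $Y_r$ be the set of points of $Y$ at distance at least $r$ from $\Gamma$. We first check that $Y_r$ is connected. The universal cover of the metric completion of $Y$ is CAT(0). The points that do not lie over $Y$ form a disjoint union of convex sets, each a cone point or a boundary line. Two of these sets are more than $2r$ apart. Otherwise two zeros on them would be joined by a geodesic of length at most $4r$, and this geodesic would contain a saddle connection in $Y$. So every point of $Y\setminus Y_r$ has a unique shortest segment to $\Gamma$. Prolonging these segments to length $r$ retracts $Y$ onto $Y_r$, which is therefore connected.

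The open disk of radius $r$ about a point of $Y_r$ is embedded. Otherwise $Y$ would contain a cylinder of circumference less than $2r$, bounded by saddle connections in $Y$.

Take a maximal $r/10$--separated subset of $Y_r$; it has $O(r^{-2})$ points. Centred at each of them, take the square of side $r/2$ with horizontal and vertical sides. These squares cover $Y_r$. Any two are joined by a chain of squares in which consecutive ones share a disk of radius $r/10$. On each square, $f_{t,k}$ depends only on the vertical coordinate, because the vertical segments that define it lie in a common rectangle without zeros. So on each square $f_{t,k}$ is within $\Delta_k(t)^{1/2}$ of a constant in $L^2$. Following the chains, we find that on $Y_r$ it is within $(C(r)\Delta_k(t))^{1/2}$ of its mean over $Y_r$.

Finally, $f_{t,k}$ has integral zero and is bounded by $1$. Outside $Y_r$ it vanishes except on the $r$--neighbourhood of $\Gamma$, which has area $O(r^2)$. This proves \eqref{poincare}.

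We have $\|f_{t,k_0}\|\leq\|f_{t,k}\|\leq1$ for $k>k_1$. Average over $k_1<k\leq k_1+n$ and over $t$, using \eqref{poincare} at the good times. We get
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|f_{t,k_0}\|^2dt\leq O\big(C(r)/n\big)+O(r^2)+\eta .
\]
Let $n\to\infty$, then $r\to0$, then $\eta\to0$.
\end{proof}

\begin{theorem}\label{formula}
For every $q$ there is a set $D$ of density one such that, for every curve $\alpha$, as $t\to\infty$ in $D$,
\[
\ell_t(\alpha)=t\sum_Y\frac{\ell_t(F_Y)}{|Y|}\,\I(\alpha,F_Y)+o\big(t\,\ell_t(F)\big),
\]
where the sum is over the domains of $q$.
\end{theorem}

\begin{proof}
Consider the functions $f=1_E/|E|-1_{E'}/|E'|$, where $E$ and $E'$ are blocks in the same minimal domain. By Lemma~\ref{mixing} there is a set $D_0$ of density one along which $\|f_{t,k}\|\to0$ for all these $f$ and all $k$.

Let $t_n\to\infty$ in $D_0$ with $\sys(q_{t_n})$ bounded below. We use the notation of the proof of Proposition~\ref{twist}. The strips $P_\sigma$ have bounded perimeter on $q_{t_n}$, so
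\[
\Big|\int_{P_\sigma}f\Big|\leq\|f_{t_n,k}\|+O(2^{-k})\qquad\text{for every }k .
\]
By \eqref{slide} it follows that $\int_{\beta_n}f|dy|\to0$ whenever $|\beta_n|_{t_n}$ is bounded. Hence $F_E^\infty/|E|=F_{E'}^\infty/|E'|$, and so $\ell_{t_n}(F_E)/|E|-\ell_{t_n}(F_Y)/|Y|\to0$ for every block $E\subset Y$. Also $\ell_{t_n}(F)$ is bounded below, by \eqref{thick}. So Proposition~\ref{twist} gives the stated formula along $t_n$.

Fix $\alpha$ and $\eta>0$, and consider the times at which the error in the formula exceeds $\eta\,t\,\ell_t(F)$. If this set had positive upper density, then by Theorem~\ref{mw} it would contain a sequence $t_n$ as above. So it has density zero. There are countably many curves, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
If $\supp F$ is connected, there is one domain, of area one. Theorem~\ref{formula} then says that $\ell_t(\alpha)/(t\ell_t(F))\to\I(\alpha,F)$ along $D$ for every curve $\alpha$. That is, $X_t\to[F]$ along $D$. The second statement is Propositions~\ref{multicurve} and \ref{disconnected}.
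\end{proof}

\section{Examples}\label{s:examples}

Suppose first that $F=F_1+\dots+F_k$ is a weighted multicurve, with cylinders of areas $A_j$. Modulo Dehn twists, the closure of the horocycle is a compact torus $\mathbb T$ of flat surfaces, on which the flow is minimal. By Proposition~\ref{twist}, the limit set of $X_t$ is exactly
\[
\Big\{\Big[\sum_j\frac{\ell_Z(F_j)}{A_j}F_j\Big]:Z\in\mathbb T\Big\},
\]
where $\ell_Z$ is hyperbolic length on the surface underlying $Z$. So $X_t$ converges if and only if the ratios $\ell_t(F_i)/\ell_t(F_j)$ do not depend on $t$. When the moduli are commensurable, this also follows from the computation of multitwist limits in \cite[\S3]{Le2}. The ratios are constant if the automorphisms of $q$ permute the horizontal cylinders transitively, as for the normal square-tiled surfaces considered in \cite[\S6]{Le2}. Thus the base point in Theorem~\ref{main} cannot be arbitrary.

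Now let $\lambda$ be a minimal lamination that is not uniquely ergodic, for instance one obtained by suspending the interval exchange of Keane \cite{Ke}. Let $F$ be the sum of two non-proportional ergodic measures on $\lambda$. The horocycle of Proposition~\ref{nonergodic} has no limit, yet by Theorem~\ref{density} it converges to $[F]$ along a set of density one. So the exceptional times in Theorem~\ref{density} do occur.

\end{document}
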